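# A short proof of the classification of inertial types of elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro-Moreno, Florit and Freitas determined the inertial types of elliptic curves with potentially good reduction over every finite extension of $\mathbb Q_2$ and $\mathbb Q_3$. We give a short, constructive proof. It rests on one criterion, valid for all $p$: apart from the classical restrictions on the determinant and the image, the only obstruction is a sign, and it occurs only for the image $Q_8$.

## 1. Introduction

Let $F/\mathbb Q_p$ be finite, with absolute Galois, Weil and inertia groups $G_F\supset W_F\supset I_F$. A *type* is the restriction $\tau=r|_{I_F}$ of a continuous representation $r:W_F\to\mathrm{GL}_2(\mathbb C)$. Its image $\Phi$ is finite. We call $\tau$ *elliptic* if it is isomorphic to the type $\tau_E$ of an elliptic curve $E/F$ with potentially good reduction. Steinberg types, which have nonzero monodromy, occur on neither side of the theorems below, so we ignore them.

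We use the terminology of [CFF]. The type $\tau$ is:

- *principal series* if $r$ can be taken to be $\theta_1\oplus\theta_2$, for characters with $\theta_1/\theta_2\ne|\cdot|^{\pm1}$;
- *unramified* (resp. *ramified*) *supercuspidal* if $r$ can be taken irreducible and induced from an unramified (resp. ramified) quadratic extension;
- *exceptional* if $r$ can be taken irreducible and not induced.

An irreducible $r$, and its type, are *simply* (resp. *triply*) *imprimitive* if $r$ is induced from exactly one (resp. three) quadratic extensions.

### The theorems

The following are Theorems 1.1 and 1.3 of [CFF]. They tacitly exclude the trivial type, which is the type of good reduction.

**Theorem 1.** *Let $p=3$. A nontrivial type $\tau$ is elliptic if and only if $\det\tau=1$ and one of the following holds:*

- (i) *$\tau$ is principal series and $\Phi\simeq C_2,C_3,C_4$ or $C_6$;*
- (ii) *$\tau$ is unramified supercuspidal and $\Phi\simeq C_3,C_4$ or $C_6$;*
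- (iii) *$\tau$ is ramified supercuspidal and $\Phi\simeq C_3\rtimes C_4$.*

For $p=2$, consider the following conditions on an extension $L/F$ and on three distinct quadratic extensions $K_j=L(\sqrt{d_j})$.

**(H1)** If $\mu_3\subset F$, then $L/F$ is Galois of degree 3. Otherwise $L$ is the Galois closure of a ramified cubic extension of $F$.

**(H2)** The $d_j$ generate a 2-dimensional irreducible $\mathrm{Gal}(L/F)$-submodule of $L^\times/L^{\times2}$.

**Theorem 2.** *Let $p=2$. A nontrivial type $\tau$ is elliptic if and only if $\det\tau=1$ and one of the following holds:*

- (i), (ii) *as in Theorem 1;*
- (iii) *$\tau$ is ramified supercuspidal with $\Phi\simeq Q_8$, and it is triply imprimitive if $\mu_3\subset F$ and simply imprimitive otherwise;*
- (iv) *there are an extension $L/F$ satisfying (H1) and a representation $\rho:W_L\to\mathrm{GL}_2(\mathbb C)$ such that*
  - (a) $\rho|_{I_L}=\tau|_{I_L}$;
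  - (b) $\rho(W_L)=\tau(I_L)\simeq Q_8$;
  - (c) *$\rho$ is triply imprimitive, induced from fields $K_1,K_2,K_3$ satisfying (H2);*
  - (d) *$\rho^\sigma\simeq\rho$ for all $\sigma\in\mathrm{Gal}(L/F)$.*

*In case (iv), $\tau$ is exceptional.*

### Previous work

The possible groups $\Phi$ are classical [ST], [Se, §5.6], [Kr]. Dokchitser–Dokchitser [DD] and Coppola [Co] describe the representation attached to a given curve in the wild cases. Dembélé, Freitas and Voight [DFV] classified the elliptic types over $\mathbb Q_p$ by exhaustive calculation.

To my knowledge, the only proof for general $F$ is that of [CFF]. It invokes the theorem that mod 3 and mod 5 representations with cyclotomic determinant come from elliptic curves [Ru], [SBT]. To construct these representations it uses local class field theory, nine explicit matrix embeddings, and a case division by the residue degree. For (iv) it also uses the structure theory of primitive representations, tables of group extensions, and a passage between $\mathrm{GL}_2(\mathbb F_3)$ and the binary octahedral group.

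### What is new

Call a group *admissible* if it is

- $C_1,C_2,C_3,C_4$ or $C_6$; or
- $C_3\rtimes C_4$, with $p=3$; or
- $Q_8$ or $\mathrm{SL}_2(\mathbb F_3)$, with $p=2$.

The group $W_F$ acts on $\Phi$ by
$$w\cdot\tau(i)=\tau(wiw^{-1})=r(w)\tau(i)r(w)^{-1}.$$
If $\Phi\simeq Q_8$ or $\mathrm{SL}_2(\mathbb F_3)$, then $\Phi$ has a unique subgroup $Q\simeq Q_8$. So $W_F$ permutes the three subgroups $Z_1,Z_2,Z_3$ of order 4 in $Q$. This gives a homomorphism
$$s:W_F\to S_3,$$
which depends only on $\tau$. Let $\chi_3:G_F\to\mathbb F_3^\times=\{\pm1\}$ be the mod 3 cyclotomic character.

**Theorem A.** *For any $p$, a type $\tau$ is elliptic if and only if $\det\tau=1$, the group $\Phi$ is admissible, and, when $\Phi\simeq Q_8$,*
$$\operatorname{sgn}\circ s=\chi_3|_{W_F}.\tag{$*$}$$

The new contributions are this criterion and the resulting proof of Theorems 1 and 2. None of the tools of [CFF] listed above is assumed.

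- For $p=3$, the mod 5 theory is replaced by a curve $y^2=f(x)$, where $f$ defines a cubic field read off from $\tau$.
- For $p=2$, we keep the plan of [CFF]: build a mod 3 representation, realize it, and compare kernels. The representation now comes from choosing one matrix, and exceptional types need no separate construction. The realization is proved from scratch by linear algebra.

The proof also shows that condition (iv)(d) is redundant. We prove Theorem A in §§2–4 and deduce Theorems 1 and 2 in §5.

## 2. Preliminaries

Let $\pi$ be a uniformizer of $F$, let $q$ be the size of the residue field, and let $\varphi\in W_F$ lift the arithmetic Frobenius. For $p=2$ the character $\chi_3$ is unramified, and $\chi_3(\varphi)=q \bmod 3$.

Besides the Weil pairing and Hilbert's Theorem 90, we use four standard facts.

**(F1)** We have $G_F=I_F\rtimes\widehat{\mathbb Z}$, where $\varphi$ generates $\widehat{\mathbb Z}$ topologically. Hence a continuous homomorphism $h$ from $I_F$ to a finite group extends to $G_F$ with $\varphi\mapsto g$, provided that $h(\varphi i\varphi^{-1})=g\,h(i)\,g^{-1}$ for all $i\in I_F$.

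**(F2)** If $p\nmid n$, a finite extension of $F^{un}$ has exactly one extension of degree $n$, and that extension is cyclic. On a quotient of $I_F$ of order prime to $p$, conjugation by $\varphi$ is the $q$-th power map [Se, §1].

**(F3)** Let $E/F$ have potentially good reduction and let $\ell\ne p$ be prime. Then $I_F$ acts on $T_\ell E$ through a finite subgroup of $\mathrm{SL}_2(\mathbb Z_\ell)$. The traces are integers independent of $\ell$, and $\tau_E$ has the same traces and kernel. The field cut out by $\tau_E$ is the smallest extension of $F^{un}$ over which $E$ has good reduction [ST, §2].

**(F4)** If $E/F$ does not have potentially good reduction, it is a twist of a Tate curve by a character of order at most 2 [Si, V.5.3]. So for $\ell\ne p$, each element of $I_F$ acts on $E[\ell]$ as $\pm$ a unipotent matrix, and hence with order dividing $2\ell$.

We also use repeatedly that $-1$ is the only element of order 2 in $\mathrm{SL}_2(\mathbb C)$ and in $\mathrm{SL}_2(\mathbb F_3)$.

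The first lemma is [CFF, Theorem 3.4], with a shorter proof.

**Lemma 1.** *Two homomorphisms from a group to $\mathrm{SL}_2(\mathbb C)$ with admissible images and the same kernel are isomorphic representations.*

*Proof.* Each element of an admissible group has order $1,2,3,4$ or $6$. A matrix of that order in $\mathrm{SL}_2(\mathbb C)$ has trace $2,-2,-1,0$ or $1$, respectively. So the kernel determines the character. ∎

**Lemma 2.** *Let $E/F$ have potentially good reduction. If $p\ne3$, the kernel of $I_F$ on $E[3]$ is $\ker\tau_E$. If $p\ne2$, the kernel of $I_F$ on $E[2]$ is $\tau_E^{-1}(\{\pm1\})$.*

*Proof.* Let $g$ be the matrix of an element of $I_F$ on $T_\ell E$. If $g\equiv1 \pmod\ell$, then $\ell^2$ divides
$$\det(g-1)=2-\operatorname{tr}g\in\{0,1,2,3,4\}.$$
Since $g$ has finite order, either $g=1$, or $\ell=2$ and $g=-1$. The reverse inclusions are clear. ∎

Regard $Q_8$ as the unique Sylow 2-subgroup of $\mathrm{SL}_2(\mathbb F_3)$. It is normal in $\mathrm{GL}_2(\mathbb F_3)$.

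**Lemma 3.**

1. *Conjugation on the three subgroups of order 4 in $Q_8$ gives an isomorphism $\mathrm{GL}_2(\mathbb F_3)/Q_8\simeq S_3$, under which $\det$ becomes $\operatorname{sgn}$.*
2. *Every automorphism of $Q_8$ or of $\mathrm{SL}_2(\mathbb F_3)$ is conjugation by an element of $\mathrm{GL}_2(\mathbb F_3)$.*

*Proof.* The group $Q_8$ spans $M_2(\mathbb F_3)$, so its centralizer is $\{\pm1\}$. Thus $\mathrm{PGL}_2(\mathbb F_3)$ embeds in $\operatorname{Aut}(Q_8)$. Both groups have order 24, which proves (2) for $Q_8$.

It follows that $\mathrm{GL}_2(\mathbb F_3)\to S_3$ is onto. Its kernel has order 8 and contains $Q_8$, and the index 2 subgroup $\mathrm{SL}_2(\mathbb F_3)$ maps onto $A_3$. This proves (1).

It remains to show that an automorphism $\alpha$ of $\mathrm{SL}_2(\mathbb F_3)$ fixing $Q_8$ pointwise is trivial. If $u$ has order 3, then $u^{-1}\alpha(u)$ centralizes $Q_8$, so $\alpha(u)=\pm u$. Since $-u$ has order 6, we get $\alpha(u)=u$. Finally, $u$ and $Q_8$ generate the group. ∎

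## 3. A curve with a prescribed 3-division field

The next statement is a weak form of the known mod 3 realization theorem; see [Ru], [SBT], and [FL] for explicit versions. We prove it by writing down the slopes of the tangents at the points of order 3. Equation (1) below is suggested by the self-duality of such slopes under the Fourier transform for the Weil pairing [KM, §4]. That result is not used.

**Proposition 4.** *Let $\bar\rho:G_F\to\mathrm{GL}_2(\mathbb F_3)$ be continuous with $\det\bar\rho=\chi_3$. Then there is an elliptic curve $E/F$ such that the kernel of $G_F$ on $E[3]$ is $\ker\bar\rho$.*

*Proof.* Let $N$ be the field cut out by $\bar\rho$, and let $\Gamma=\mathrm{Gal}(N/F)$ act on $V=\mathbb F_3^2$ through $\bar\rho$. Since $\det\bar\rho=\chi_3$, the field $N$ contains a primitive cube root of unity $\omega$, and the pairing
$$\langle (u_1,u_2),(v_1,v_2)\rangle=\omega^{u_2v_1-u_1v_2}$$
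is $\Gamma$-equivariant. Put $\delta=\omega-\omega^{-1}$, so that $\delta^2=-3$.

*The slopes.* Let $S$ be the $N$-vector space of odd functions $\lambda:V\to N$ satisfying
$$3\lambda(P)=\sum_{R\in V}\langle P,R\rangle\,\lambda(R)\qquad\text{for all }P\in V.\tag{1}$$
It is stable under the semilinear action $(\sigma\lambda)(P)=\sigma(\lambda(\sigma^{-1}P))$ of $\Gamma$.

An odd function is given by the four values $\lambda_\infty=\lambda(0,1)$ and $\lambda_j=\lambda(1,j)$, $j\in\mathbb F_3$. In these terms (1) reads
$$3\lambda_\infty=\delta(\lambda_0+\lambda_1+\lambda_2),\qquad 3\lambda_j=\delta(\lambda_{j-1}-\lambda_{j+1}-\lambda_\infty).$$
Write $\lambda_j=a+b\omega^j+c\omega^{-j}$. The first equation says $\lambda_\infty=\delta a$. The right side of the second is then $3(a+b\omega^j-c\omega^{-j})$, so the second says $c=0$. Thus $a,b$ are coordinates on $S$, and the values of $\lambda$ are the nine distinct linear forms
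$$0,\qquad\pm\delta a,\qquad\pm(a+b\omega^j).$$

By Hilbert 90 for $\mathrm{GL}_2$, the $F$-space $S^\Gamma$ spans $S$ over $N$. So each condition $\lambda(P)=\lambda(R)$ with $P\ne R$ defines a proper subspace of $S^\Gamma$. As $F$ is infinite, we can fix an injective $\lambda\in S^\Gamma$. It identifies the Galois set $V\setminus\{0\}$ with the set of roots of
$$D(X)=\prod_{P\ne0}(X-\lambda(P))\in F[X].$$
These eight roots are distinct and nonzero.

*The curve.* With $t=a^3+b^3$, we have
$$\begin{aligned}
D(X)&=(X^2+3a^2)\big((X-a)^3-b^3\big)\big((X+a)^3+b^3\big)\\
&=(X^2+3a^2)\big(X^6-3a^2X^4+(9a^4-6at)X^2-t^2\big)\\
&=X^8+18AX^4+108BX^2-27A^2,
\end{aligned}$$
where
$$A=-\frac{at}{3},\qquad B=\frac{27a^6-18a^3t-t^2}{108}.$$
Since $D\in F[X]$, both $A$ and $B$ lie in $F$. Put
$$f=x^3+Ax+B,\qquad \psi=2ff''-(f')^2=3x^4+6Ax^2+12Bx-A^2.$$
Then $D(X)=27\,\psi(X^2/3)$. A multiple root of $f$ would be a multiple root of $\psi$, and would give a multiple root of $D$. Hence $E:y^2=f(x)$ is an elliptic curve over $F$.

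*Its 3-torsion.* Let $T=(x,y)\in E$ have order 3, and let $m=f'(x)/(2y)$ be the slope of the tangent at $T$. This tangent meets $E$ three times at $T$, so $m^2=3x=f''(x)/2$. Therefore $\psi(x)=0$ and $D(m)=0$. In particular $m\ne0$.

The slope $m$ determines $x$, and the slope at $-T$ is $-m\ne m$. So $T\mapsto m$ is an equivariant bijection from the eight points of order 3 to the roots of $D$. Thus $E[3]\setminus\{0\}\simeq V\setminus\{0\}$ as Galois sets. ∎

## 4. Proof of Theorem A

### Necessity

Let $\tau=\tau_E$. By (F3), $\det\tau=1$.

Suppose $p$ is odd. By Lemma 2, $\Phi/(\Phi\cap\{\pm1\})$ embeds in $\mathrm{GL}_2(\mathbb F_2)=S_3$. Since $-1$ is the only possible involution in $\Phi$, the group $\Phi$ is $C_1,C_2,C_3,C_4,C_6$ or $C_3\rtimes C_4$. The last is not cyclic, so it requires $p=3$ by (F2).

Suppose $p=2$. Lemma 2 identifies $\Phi$ with the image of $I_F$ in $\mathrm{SL}(E[3])$, compatibly with conjugation by $W_F$. All subgroups of $\mathrm{SL}_2(\mathbb F_3)$ are admissible. If $\Phi$ contains $Q_8$, then by Lemma 3(1) the character $\operatorname{sgn}\circ s$ is the determinant on $E[3]$, which is $\chi_3$. So $(*)$ holds both for $\Phi\simeq Q_8$ and for $\Phi\simeq\mathrm{SL}_2(\mathbb F_3)$.

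### Sufficiency

Let $\tau$ satisfy the conditions. By Lemma 1, it suffices to find $E$ with potentially good reduction and $\ker\tau_E=\ker\tau$.

**Step 0: twisting.** If $\Phi\simeq C_2$ or $C_6$, then $\varepsilon(i)=\tau(i)^3\in\{\pm1\}$ is a $\varphi$-invariant character of $I_F$. By (F1) it extends to a quadratic character of $G_F$. The type $\varepsilon\otimes\tau$ has image $C_1$ or $C_3$. Twisting a curve by $\varepsilon$ twists its type by $\varepsilon$, so we may assume $\Phi\not\simeq C_2,C_6$.

**Step 1: $p\nmid|\Phi|$.** Here $n=|\Phi|$ is $1$, $3$ or $4$, and $n$ determines $\ker\tau$ by (F2). For $n=1$, take any curve with good reduction. For $n=3$ and $n=4$, take respectively
$$y^2+\pi y=x^3\quad(\Delta=-27\pi^4),\qquad y^2=x^3-\pi x\quad(\Delta=64\pi^3).$$
Over $F(\pi^{1/n})$ these become $y^2+y=x^3$ and $y^2=x^3-x$, which have good reduction. So $e=|\tau_E(I_F)|$ divides $n$. On the other hand, good reduction over an extension of ramification index $e$ forces $12\mid e\,v_F(\Delta)$. Hence $e=n$.

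**Step 2: $p=3$ and $\Phi\simeq C_3$ or $C_3\rtimes C_4$.** Let $H=\tau^{-1}(\{\pm1\})$, which is normal in $W_F$. There is a homomorphism $h:I_F\to S_3$ with kernel $H$ and image $A_3$ or $S_3$. Every automorphism of $A_3$ or $S_3$ is conjugation by an element of $S_3$. So $h$ extends to $G_F$ by (F1).

The stabilizer in $G_F$ of one of the three letters fixes a cubic extension of $F$. Let $f$ be the minimal polynomial of a generator of this extension, and take
$$E:y^2=f(x).$$
Then $G_F$ permutes the points of order 2 through $h$. Some element of $I_F$ acts with order 3, so $E$ has potentially good reduction by (F4). By Lemma 2, $\tau_E^{-1}(\{\pm1\})=H$.

- If $\Phi\simeq C_3$, then $\tau_E(I_F)$ is $C_3$ or $C_6$. Twisting $E$ as in Step 0 leaves $H$ unchanged, so we may assume it is $C_3$. Then $\ker\tau_E=H=\ker\tau$.
- If $\Phi\simeq C_3\rtimes C_4$, both $\tau(I_F)$ and $\tau_E(I_F)$ have even order, so both contain $-1$. Hence both kernels are open of index 2 in $H$. They coincide by (F2).

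**Step 3: $p=2$ and $\Phi\simeq C_4$, $Q_8$ or $\mathrm{SL}_2(\mathbb F_3)$.** Fix an embedding $\iota:\Phi\to\mathrm{SL}_2(\mathbb F_3)$, and let $\alpha$ be the automorphism of $\iota(\Phi)$ induced by $\varphi$. We claim that $\alpha$ is conjugation by some $g\in\mathrm{GL}_2(\mathbb F_3)$ with $\det g=\chi_3(\varphi)$.

- If $\iota(\Phi)=\langle J\rangle\simeq C_4$, then $\alpha(J)=J^{\pm1}$, so $\alpha$ is conjugation by an element of $Q_8$. The matrix $1+J$ commutes with $J$ and has determinant $-1$. Multiply by it if necessary.
- If $\Phi\simeq Q_8$, Lemma 3 gives $g$ with $\det g=\operatorname{sgn}s(\varphi)$. This equals $\chi_3(\varphi)$ by $(*)$.
- If $\Phi\simeq\mathrm{SL}_2(\mathbb F_3)$, Lemma 3 gives $g$, and shows that it acts on $\Phi/Q\simeq A_3$ by $x\mapsto x^{\det g}$. By (F2), $\varphi$ acts there by $x\mapsto x^q$. So $\det g=q \bmod 3=\chi_3(\varphi)$.

By (F1), sending $\varphi$ to $g$ gives a representation
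$$\bar\rho:G_F\to\mathrm{GL}_2(\mathbb F_3),\qquad\bar\rho|_{I_F}=\iota\circ\tau,\qquad\det\bar\rho=\chi_3.\tag{2}$$
Let $E$ be the curve of Proposition 4. Some element of $I_F$ acts on $E[3]$ with order 4, so $E$ has potentially good reduction by (F4). By Lemma 2, $\ker\tau_E=I_F\cap\ker\bar\rho=\ker\tau$. ∎

## 5. Proof of Theorems 1 and 2

It remains to translate Theorem A into the language of induced representations.

**Lemma 5.** *Let $\tau=r|_{I_F}$ have trivial determinant.*

1. *If $\Phi$ is cyclic, then either $\tau$ is principal series, or $|\Phi|\ge3$ and $\tau$ is unramified supercuspidal.*
2. *If $\Phi\simeq C_3\rtimes C_4$, then $\tau$ is ramified supercuspidal.*
3. *If $\Phi\simeq Q_8$ or $\mathrm{SL}_2(\mathbb F_3)$, then $r$ is irreducible. The quadratic extensions $K$ from which $r$ is induced are ramified. They correspond bijectively to the subgroups $Z_j$ fixed by $s(W_F)$, via $Z_j=Q\cap\tau(I_K)$.*

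*Proof.* (1) Write $\tau=\chi\oplus\chi^{-1}$. The conjugate $\chi^\varphi$ is $\chi$ or $\chi^{-1}$. If $\chi^\varphi=\chi$, then by (F1) $\chi$ extends to a finite order character $\theta$ of $W_F$, and $\theta\oplus\theta^{-1}$ has type $\tau$.

Otherwise $\chi^\varphi=\chi^{-1}\ne\chi$, so $|\Phi|\ge3$. Being $\varphi^2$-invariant, $\chi$ extends to a character $\theta$ of $W_K$, where $K/F$ is unramified quadratic. Then $\operatorname{Ind}_{W_K}^{W_F}\theta$ is irreducible and has type $\tau$.

(2), (3) Here $\Phi$ is nonabelian, so $\tau$ and $r$ are irreducible. The representation $r$ is induced from $K$ exactly when $r(W_F)$ preserves a pair of lines and $W_K$ is the stabilizer of each line. By irreducibility $I_F$ swaps the lines, so $K/F$ is ramified.

In (2), the eigenlines of the characteristic subgroup $C_3$ of $\Phi$ form such a pair.

In (3), the nonabelian group $Q$ swaps the lines of any such pair. So they are the eigenlines of the index 2 subgroup $Q\cap\tau(I_K)$, which is one of the $Z_j$. Conversely, the pair of eigenlines of $Z_j$ is preserved by $r(W_F)$ if and only if $s(W_F)$ fixes $Z_j$. ∎

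Theorem A and Lemma 5(1),(2) give **Theorem 1**. They also give Theorem 2 when $\Phi$ is cyclic.

Now let $p=2$ and $\det\tau=1$. By §4, the elliptic types with noncyclic image are exactly those with $\Phi\simeq Q_8$ or $\mathrm{SL}_2(\mathbb F_3)$ that satisfy $(*)$. We show that (iii) describes those for which $s$ is intransitive, and (iv) those for which $s$ is transitive.

**Case (iii).** If $s$ is intransitive, then $\Phi\simeq Q_8$, since $\mathrm{SL}_2(\mathbb F_3)$ permutes the $Z_j$ transitively. By Lemma 5(3), the types with intransitive $s$ are therefore exactly the ramified supercuspidal types with image $Q_8$. Such a type is triply imprimitive if $s$ is trivial, and simply imprimitive if $s(W_F)$ has order 2.

The $Z_j$ are normal in $Q$, so $s$ is unramified. Thus $\operatorname{sgn}\circ s$ and $\chi_3$ are both unramified characters with values in $\{\pm1\}$. Hence $(*)$ says that $s$ is trivial if and only if $\mu_3\subset F$. This is condition (iii).

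**Case (iv).** We first restate the hypotheses. When $\mu_3\not\subset F$, the cubic extension in (H1) is tame, so it is generated by a cube root of a uniformizer. Thus $\mathrm{Gal}(L/F)\simeq S_3$, with quadratic subfield $F(\mu_3)$. In either case of (H1), the ramification index of $L/F$ divides 3.

A 2-dimensional module over $\mathbb F_2$ is irreducible exactly when its three nonzero vectors are permuted transitively. So (H2) says that the $K_j$ are the quadratic subfields of a biquadratic extension of $L$, and that $\mathrm{Gal}(L/F)$ permutes them transitively.

*Suppose that $s$ is transitive and $(*)$ holds.* Take $\bar\rho$ as in (2). Under Lemma 3(1), $s$ is $\bar\rho$ modulo $Q_8$. Let $L$ be the field cut out by $s$. By $(*)$, its Galois group is $A_3$ if $\mu_3\subset F$, and $S_3$ otherwise. A non-Galois cubic extension is ramified, so (H1) holds.

Since $\bar\rho(W_L)\subset Q_8$, we can define
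$$\rho=\iota^{-1}\circ\bar\rho|_{W_L}:W_L\to Q\subset\mathrm{GL}_2(\mathbb C).$$
We check the four conditions.

- (a) holds by construction.
- (b) holds because $I_L=\tau^{-1}(Q)$.
- (c) By Lemma 5(3) over $L$, the representation $\rho$ is induced from the three fields $K_j$ with $W_{K_j}=\rho^{-1}(Z_j)$. Their compositum has Galois group $Q/\{\pm1\}$ over $L$. The group $W_F$ permutes them through $s$, hence transitively.
- (d) The kernel of $\rho$ is $W_F\cap\ker\bar\rho$, which is normal in $W_F$. So $\rho^\sigma\simeq\rho$ by Lemma 1.

*Conversely, suppose that (H1), (a), (b) and (c) hold.* Then $Q=\tau(I_L)\simeq Q_8$ is normal in $\Phi$, of index 1 or 3. If the index is 3, choose $u\in\Phi$ of order 3. It is not scalar, since $\det u=1$. By Schur's lemma it acts nontrivially on $Q$, so $\Phi=Q\rtimes\langle u\rangle\simeq\mathrm{SL}_2(\mathbb F_3)$. Thus $s$ is defined in both cases.

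By Lemma 5(3) applied to $\rho$, we can number the fields so that $Z_j=\tau(I_{K_j})$. For $w\in W_F$ we then have
$$w\cdot Z_j=\tau(wI_{K_j}w^{-1})=\tau(I_{wK_j}).$$
So $s$ is the action of $W_F$ on $\{K_1,K_2,K_3\}$. By (H2), this action is transitive and factors through $\mathrm{Gal}(L/F)$.

If $\mu_3\subset F$, this group has order 3, so $\operatorname{sgn}\circ s$ is trivial. Otherwise $s$ identifies it with $S_3$, so $\operatorname{sgn}\circ s$ is the character of $F(\mu_3)/F$. In both cases $(*)$ holds, and $\tau$ is elliptic.

Finally, $s$ has no fixed point, so $\tau$ is exceptional by Lemma 5(3). This proves **Theorem 2**. The converse did not use (d), so that condition can be omitted. ∎
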